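\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\QSym{{\it QSym}}
\def\K{{\mathbb K}}
\def\XX{{\mathbb X}}
\def\YY{{\mathbb Y}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\Des{{\rm Des}}
\def\arm{{\rm arm}}
\def\leg{{\rm leg}}

\title[Posets and hook-content formulas]
{Posets, Wronskian equations, and hook-content formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Young diagrams and trees both have a hook-content formula, which evaluates
their quasi-symmetric generating function on the alphabet $(1-t)/(1-q)$.
We prove such a formula for every $d$-complete poset and every orientation of
its top tree, with a separate pair of parameters for each color. We also
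obtain its skew version, from a lift of Naruse's formula to quasi-symmetric
functions. The proof solves a Wronskian equation, and applies to any element
of the Weyl group of a symmetrizable Kac-Moody algebra.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Take a rooted tree with $n$ nodes and, starting from the leaves, attach to
each node $x$ the monomial $y_x(s)$ such that
\begin{equation}\label{eqtree}
y_x'=\prod_{u\text{ child of }x}y_u\,.
\end{equation}
Each integration divides by the size of a subtree, so that the root receives
$s^n$ over the product of the hook lengths. Hivert, Novelli and Thibon
\cite{HNT} lifted this computation, for binary trees, to a combinatorial Hopf
algebra, and derived from it the hook length formula and its $q$-analog
\cite{BW}.

Now replace the derivative by a Wronskian,
\begin{equation}\label{eqwr}
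y_-\,y'-y\,y_-'=\prod_u y_u\,,
\end{equation}
where $y_-$ and the $y_u$ are known monomials. Solving for $y$ divides by a
difference of two degrees. In the Young diagram $(2,2)$, for instance, give
$s$ to the cell $(2,2)$ and $s^2/2$ to its two neighbors. At the cell $(1,1)$,
take for $y_-$ the monomial of the other cell of its diagonal. Then
\begin{equation}
s\,y'-y=\frac{s^4}{4}\,,\qquad y=\frac{s^4}{1\cdot2\cdot2\cdot3}\,,
\end{equation}
and the hook lengths of the diagram have appeared.

The closing remarks of \cite{HNT} point to a finer analogy between trees and
diagrams. On the alphabet $(1-t)/(1-q)$, a Schur function factors according to
the hook-content formula \cite{Sta}, and a formula of the same kind was
announced there for trees. It was established by Novelli and Thibon \cite{NT}.
At $t=0$, both reduce to the theorem of Peterson and Proctor on
\emph{$d$-complete posets} \cite{Pr2,KY,NO}, a class which also contains the
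shifted diagrams and all minuscule posets. Does every $d$-complete poset have
a hook-content formula?

For Young diagrams, $t$ is usually read as a bound on the entries of a
tableau. This reading cannot be the general one, since bounded $P$-partitions
do not factor even for a tree with three nodes. The alphabet of \cite{NT}
suggests counting instead the \emph{enriched} $P$-partitions of Stembridge
\cite{Ste1}, and the answer is then positive.

Here is the one-variable statement. A connected $d$-complete poset $P$ has a
canonical coloring $c$ by the nodes of a tree, called its top tree. Choose any
total order on the colors. Consider the order-preserving maps
\begin{equation}\label{enriched}
f:\ P\longrightarrow\{\cdots<\bar2<2<\bar1<1<\bar0<0\}
\end{equation}
such that, when $y$ covers $x$ and $f(x)=f(y)$, this common value is barred
if and only if $c(x)>c(y)$. Let $|f|$ be the sum of the values and $m(f)$ the
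number of bars. We shall prove that
\begin{equation}\label{main}
\sum_f(-t)^{m(f)}q^{|f|}=
\prod_{x\in P}
\frac{(1-tq^{k_x})^{1-b_x}\,(q^{h_x}-tq^{k_x})^{b_x}}{1-q^{h_x}}\,.
\end{equation}
Here $h_x$ is the hook length of $x$,
\begin{equation}\label{kb}
k_x=\sum_{y<x}\eps(x,y)\,h_y\,,\qquad b_x=\sum_{y>x}\eps(x,y)\,,
\end{equation}
and $\eps(x,y)$ is $1$ if $c(y)$ is adjacent to $c(x)$ and smaller, $-1$ if
$c(y)=c(x)$, and $0$ otherwise. The numerator always simplifies to a power of
$q$ times exactly $|P|$ binomials $1-tq^{g}$, whose exponents play the role of
the contents.

Formula (\ref{main}) contains those of Peterson-Proctor, Stanley and
Novelli-Thibon (for binary trees), as well as the principal specialization of
Schur's $Q$-functions. To our knowledge, no hook-content formula was known for
general $d$-complete posets. Theorem~\ref{thposet} gives it with separate
parameters for each color, together with its skew version. The latter comes
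from an identity between quasi-symmetric functions (Theorem~\ref{thskew}) which
lifts the Naruse-Okada formula \cite{NO} for the number of linear extensions of
a skew $d$-complete poset.

The recursion (\ref{eqwr}) does not stay among the order ideals of $P$, and has
to be run on generalized minors. The two identities about minors that we need
are classical \cite{FZ,BZ}, and are reproved in Section~\ref{secminors}. The
new step is the observation that on the alphabet $(1-t)/(1-q)$, the recursion
splits into two linear equations with proportional right-hand sides. This gives
a product formula for all flag minors (Theorem~\ref{thminor}), which is applied
to posets in Section~\ref{secposets}.

{\small
\subsection*{Notations}
The ground field $\K$ has characteristic $0$, and scalars are extended whenever
needed. A filter of a poset is an upward closed subset. The fundamental basis
of $\QSym$ is indexed by descent sets. For an integer combination
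$\gamma=\sum\gamma_i\alpha_i$ of simple roots, we write
$z^\gamma=\prod z_i^{\gamma_i}$ and $|\gamma|=\sum\gamma_i$. Finally,
$(q)_n=(1-q)\cdots(1-q^n)$.
}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalized minors and hook length formulas}\label{secminors}

\subsection{Colored alphabets}

Let $I$ be a finite totally ordered set of colors, and let
$a_{ij}=\<\alpha_i^\vee,\alpha_j\>$ be a symmetrizable generalized Cartan
matrix indexed by $I$. We denote by $e_i,f_i$ the Chevalley generators of its
Kac-Moody algebra, by $s_i$ the simple reflections, and by $\varpi_i$ the
fundamental weights. For a dominant integral weight $\lambda$, let $L(\lambda)$
be the irreducible module with highest weight vector $v_\lambda$, and let
$\<u\>$ be the coefficient of $v_\lambda$ in the weight decomposition of
$u\in L(\lambda)$. We abbreviate $v_{\varpi_i}$ to $v_i$. Three standard facts
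will be used \cite[Lemma 3.8, Corollary 10.4 and \S9.4]{Kac}.

\begin{itemize}
\item[(K1)] The $e_i$ and $f_i$ are locally nilpotent on $L(\lambda)$, and
$\bar s_i=\exp(f_i)\exp(-e_i)\exp(f_i)$ sends the weight $\mu$ to $s_i\mu$.
If $e_iu=0$ and $\alpha_i^\vee u=mu$ with $m\in\{0,1\}$, then $f_i^{m+1}u=0$
and $\bar s_iu=f_i^mu$.
\item[(K2)] Let $\xi,\xi'$ be nonzero weight vectors in tensor products of such
modules. If both are killed by all the $e_i$ and have the same eigenvalues for
the $\alpha_i^\vee$, then $\xi\mapsto\xi'$ extends to a linear isomorphism,
commuting with the $e_i$ and $f_i$, between the submodules they generate.
\item[(K3)] There is a symmetric bilinear form on $L(\lambda)$ with
$(v_\lambda,v_\lambda)=1$, for which $e_i$ is adjoint to $f_i$ and distinct
weight spaces are orthogonal.
\end{itemize}

A \emph{colored alphabet} $A$ is a totally ordered set of letters, each letter
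$a$ having a color $c(a)\in I$ and a scalar value, also written $a$. If $A$ is
infinite, the values must form a summable family of formal power series. Set
\begin{equation}
E(A)=\prod_{a\in A}^{\longleftarrow}\exp(a\,e_{c(a)})\,,
\end{equation}
with the larger letters on the left. This operator is well defined, since a
given vector is killed by all but finitely many monomials in the $e_i$. If
$A+B$ denotes the ordered sum, with $B$ above $A$, then $E(A+B)=E(B)E(A)$.

Any finite product $g$ of operators $E(A)$ and $\exp(af_i)$ satisfies
$g(u\otimes u')=gu\otimes gu'$, preserves submodules, and commutes with the
isomorphisms of (K2). This applies in particular to the $\bar s_i$.

For a family $a=(a_i)_{i\in I}$, let $I(a)$ be the alphabet with one letter of
each color $i$, of value $a_i$, ordered as $I$. Let $\bar I(a)$ be the same
alphabet with the order reversed and the values $-a_i$. Then
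\begin{equation}\label{inverse}
E(\bar I(a))=E(I(a))^{-1}.
\end{equation}
An ordinary alphabet $X$ gives a colored alphabet $X\times I$, in which each
$x\in X$ is replaced by $I(x,\ldots,x)$. The matrix coefficients of
$E(X\times I)$ are quasi-symmetric functions of $X$.

\subsection{A differential equation}

Fix a reduced word $i_1\cdots i_N$, and set
\begin{equation}
w_k=s_{i_1}\cdots s_{i_k}\,,\qquad
\bar w_k=\bar s_{i_1}\cdots\bar s_{i_k}\,,\qquad
\beta_k=w_{k-1}\alpha_{i_k}\,.
\end{equation}
The $\beta_k$ are positive roots. For any weight $\mu$, a telescoping sum gives
\begin{equation}\label{telescope}
\mu-w_k\mu=\sum_{l\le k}\<\alpha_{i_l}^\vee,\mu\>\,\beta_l\,.
\end{equation}
The \emph{flag minors} are the functions
\begin{equation}
D_\lambda(A)=\<E(A)\,\bar w_Nv_\lambda\>\,,\qquad
Q_k(A)=\<E(A)\,\bar w_kv_{i_k}\>\,,\qquad Q_0=1\,.
\end{equation}
If the letters of color $i$ are given the degree $\alpha_i$, then $Q_k$ is
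homogeneous of degree
\begin{equation}\label{degree}
d_k=\varpi_{i_k}-w_k\varpi_{i_k}=\sum_{l\le k,\ i_l=i_k}\beta_l\,,
\qquad d_0=0\,.
\end{equation}
Let $k(j)$ be the largest $l<k$ such that $i_l=j$, or $0$ if there is none, and
let $k^-=k(i_k)$. Since $\bar s_iv_j=v_j$ for $i\ne j$, we have
\begin{equation}\label{last}
\<E(A)\,\bar w_{k-1}v_j\>=Q_{k(j)}(A)\qquad(j\in I).
\end{equation}

Define $\partial Q_k(A)=\<e_{i_k}E(A)\,\bar w_kv_{i_k}\>$. For $r\ge1$,
$\varpi_i-r\alpha_j$ is a weight of $L(\varpi_i)$ only if $j=i$ and $r=1$.
Hence, if $a$ is a single letter,
\begin{equation}\label{addletter}
Q_k(A+a)=
\begin{cases}
Q_k(A)+a\,\partial Q_k(A)&\text{if $c(a)=i_k$,}\\
Q_k(A)&\text{otherwise.}
\end{cases}
\end{equation}
We set $\partial Q_0=0$. On the alphabets $X\times I$, the operator $\partial$
is therefore the derivation of $\QSym$ which extracts from $G(X+x)$ the
coefficient of $x$. It is the commutative image of the derivation of \cite{HNT}.

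The next statement is a case of the determinantal identity of Fomin and
Zelevinsky \cite[Theorem 1.17]{FZ}. Its reading as a Wronskian equation,
continuous or discrete, is found in the work of Mukhin and Varchenko
\cite{MV1,MV2}.

\begin{proposition}\label{wronskian}
For $1\le k\le N$ and $i=i_k$,
\begin{equation}\label{eqQ}
Q_{k^-}\,\partial Q_k-Q_k\,\partial Q_{k^-}=\prod_{j\ne i}Q_{k(j)}^{-a_{ji}}\,.
\end{equation}
\end{proposition}

\begin{proof}
The two vectors
\begin{equation}\label{xi}
\xi=v_i\otimes f_iv_i-f_iv_i\otimes v_i\,,\qquad
\xi'=\bigotimes_{j\ne i}v_j^{\otimes(-a_{ji})}
\end{equation}
are killed by all the $e_j$. On both, $\alpha_i^\vee$ acts by $0$, and
$\alpha_j^\vee$ by $-a_{ji}$ for $j\ne i$. Let $g=E(A)\bar w_{k-1}$. By (K2),
the coefficient of $\xi$ in $g\xi$ is equal to that of $\xi'$ in $g\xi'$, which
by (\ref{last}) is the right-hand side of (\ref{eqQ}). It is also the
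coefficient of $v_i\otimes f_iv_i$ in $g\xi$, that is,
\begin{equation}
\<gv_i\>\,\<e_igf_iv_i\>-\<gf_iv_i\>\,\<e_igv_i\>\,.
\end{equation}
As $gv_i=E(A)\bar w_{k^-}v_i$ and $gf_iv_i=E(A)\bar w_kv_i$, this is the
left-hand side.
\end{proof}

\begin{corollary}[The difference equation]\label{difference}
Let $A'=A+I(a)$ and $i=i_k$. Then
\begin{multline}\label{eqdiff}
Q_{k^-}(A)\,Q_k(A')-Q_{k^-}(A')\,Q_k(A)\\
=a_i\prod_{j<i}Q_{k(j)}(A')^{-a_{ji}}\prod_{j>i}Q_{k(j)}(A)^{-a_{ji}}\,.
\end{multline}
\end{corollary}

\begin{proof}
Let $A''$ be obtained by adding to $A$ only the letters of $I(a)$ of color less
than $i$. By (\ref{addletter}), $Q_l(A'')$ is equal to $Q_l(A')$ if $i_l<i$, and
to $Q_l(A)$ if $i_l\ge i$. If $i_l=i$, we also have
$a_i\,\partial Q_l(A'')=Q_l(A')-Q_l(A)$. It remains to evaluate (\ref{eqQ}) on
$A''$ and to multiply by $a_i$.
\end{proof}

\subsection{Lifting the hook lengths}

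In (\ref{eqwr}), the hook length divided by $s$ is the logarithmic derivative
of $y/y_-$. Accordingly, when no $Q_k(A)$ vanishes, we set
\begin{equation}\label{defH}
H_k=\frac{\partial Q_k}{Q_k}-\frac{\partial Q_{k^-}}{Q_{k^-}}
=\frac{1}{Q_{k^-}Q_k}\prod_{j\ne i_k}Q_{k(j)}^{-a_{ji_k}}\,.
\end{equation}
These quotients are the parameters of the Chamber Ansatz of Berenstein and
Zelevinsky \cite{BZ} (see \cite{GLS} for symmetric Kac-Moody algebras), which
we need in the following form. For a dominant weight $\lambda$, let
\begin{equation}
n_k=\<\alpha_{i_k}^\vee,\ s_{i_{k+1}}\cdots s_{i_N}\lambda\>\,.
\end{equation}

\begin{proposition}\label{ansatz}
If no $Q_k(A)$ vanishes, then
\begin{equation}\label{prodH}
D_\lambda(A)=\prod_{k=1}^NH_k^{-n_k}\,,
\end{equation}
and
\begin{equation}\label{gauss}
E(A)\,\bar w_Nv_\lambda
=D_\lambda(A)\,\exp(H_1f_{i_1})\cdots\exp(H_Nf_{i_N})\,v_\lambda\,.
\end{equation}
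\end{proposition}

\begin{proof}
For an integral weight $\mu$, let
$\chi_k(\mu)=\prod_j\<E(A)\bar w_kv_j\>^{\<\alpha_j^\vee,\mu\>}$, so that
$\chi_0=1$. Comparing $v_\lambda$ with a tensor product of vectors $v_j$ by
means of (K2), we find $D_\lambda(A)=\chi_N(\lambda)$. By (\ref{last}) and
(\ref{defH}),
\begin{equation}
\chi_k(\mu)=H_k^{-\<\alpha_{i_k}^\vee,\mu\>}\,\chi_{k-1}(s_{i_k}\mu)\,,
\end{equation}
and (\ref{prodH}) follows by iteration.

For (\ref{gauss}), set
$g_k=\exp(-H_kf_{i_k})\cdots\exp(-H_1f_{i_1})\,E(A)\,\bar w_k$. We show by
induction on $k$ that
\begin{equation}\label{eigen}
g_kv_j=\chi_k(\varpi_j)\,v_j\qquad(j\in I).
\end{equation}
This is clear for $k=0$. Let $k\ge1$ and $i=i_k$, so that
$g_k=\exp(-H_kf_i)\,g_{k-1}\,\bar s_i$. For $j\ne i$, both outer factors fix
$v_j$, and (\ref{eigen}) is inherited from $k-1$.

Let now $R$ be the right-hand side of (\ref{eqQ}), and let $\xi,\xi'$ be as in
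(\ref{xi}). By induction $g_{k-1}\xi'=R\xi'$, hence $g_{k-1}\xi=R\xi$ by (K2).
With $u=g_{k-1}f_iv_i$, this reads
\begin{equation}
Q_{k^-}\,(v_i\otimes u-u\otimes v_i)
=R\,(v_i\otimes f_iv_i-f_iv_i\otimes v_i)\,,
\end{equation}
so that $u-(R/Q_{k^-})f_iv_i$ is a multiple of $v_i$. The operators
$\exp(af_j)$ do not change the coefficient of $v_i$, whence $\<u\>=Q_k$.
Therefore
\begin{equation}
u=Q_k\,(v_i+H_kf_iv_i)=Q_k\exp(H_kf_i)\,v_i\,,
\end{equation}
which is (\ref{eigen}) for $j=i$. Finally, (\ref{eigen}) and (K2) give
$g_Nv_\lambda=\chi_N(\lambda)v_\lambda$, that is, (\ref{gauss}).
\end{proof}

\subsection{The $(q,t)$-specialization}

Let $z_i$ and $t_i$ $(i\in I)$ be indeterminates. Write $z^k$ and $tz^k$ for
the families $(z_i^k)$ and $(t_iz_i^k)$, and consider the alphabet
\begin{equation}
\XX=\cdots+\bar I(tz^2)+I(z^2)+\bar I(tz)+I(z)+\bar I(t)+I(1)\,.
\end{equation}
It is a colored version of the ordered product
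$\frac1{1-q}\,\hat\times\,(1-t)$ of \cite{KLT,NT}. Define
\begin{equation}\label{defeps}
\eps(i,j)=
\begin{cases}
-a_{ij}&\text{if $j<i$,}\\
-1&\text{if $j=i$,}\\
0&\text{if $j>i$,}
\end{cases}
\qquad\qquad
\kappa_k=-d_{k^-}-\sum_{j<i_k}a_{ji_k}\,d_{k(j)}\,,
\end{equation}
and
\begin{equation}\label{defeta}
\eta_k=\frac{1-t_{i_k}z^{\kappa_k}}{1-z^{\beta_k}}\,,\qquad
\theta_k=\frac{z^{\beta_k}-t_{i_k}z^{\kappa_k}}{1-t_{i_k}z^{\kappa_k}}\,.
\end{equation}

\begin{theorem}[The hook-content formula for flag minors]\label{thminor}
No $Q_k(\XX)$ vanishes, and
\begin{equation}\label{HX}
\frac1{H_k(\XX)}=\eta_k\prod_{l<k}\theta_l^{\,\eps(i_l,i_k)}\,.
\end{equation}
Consequently, for every dominant weight $\lambda$,
\begin{equation}\label{DX}
D_\lambda(\XX)=\prod_{k=1}^N\eta_k^{\,n_k}\,\theta_k^{\,b_k}\,,
\qquad\text{where}\quad b_k=\sum_{l>k}\eps(i_k,i_l)\,n_l\,.
\end{equation}
\end{theorem}

\begin{proof}
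Let $z\XX$ be obtained from $\XX$ by multiplying the letters of color $i$ by
$z_i$, and let $\YY=z\XX+\bar I(t)$. By the definition of $\XX$ and by
(\ref{inverse}),
\begin{equation}\label{twoways}
\YY+I(1)=\XX\,,\qquad E(\YY+I(t))=E(z\XX)\,.
\end{equation}
Write $X_k=Q_k(\XX)$ and $Y_k=Q_k(\YY)$. By homogeneity,
$Q_k(z\XX)=z^{d_k}X_k$. Let $i=i_k$ and
\begin{equation}
R_k=\prod_{j<i}X_{k(j)}^{-a_{ji}}\prod_{j>i}Y_{k(j)}^{-a_{ji}}\,.
\end{equation}
We apply Corollary~\ref{difference} with $A=\YY$ to each of the two sums in
(\ref{twoways}). After dividing the second equation by $z^{d_{k^-}}$, we get
\begin{equation}\label{system}
\begin{aligned}
Y_{k^-}X_k-X_{k^-}Y_k&=R_k\,,\\
z^{\beta_k}\,Y_{k^-}X_k-X_{k^-}Y_k&=t_iz^{\kappa_k}R_k\,.
\end{aligned}
\end{equation}
The solution of this system is
\begin{equation}\label{solution}
Y_{k^-}X_k=\eta_kR_k\,,\qquad X_{k^-}Y_k=\theta_k\eta_kR_k\,.
\end{equation}
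By induction on $k$, all the $X_k$ and $Y_k$ are nonzero. Taking the quotient
of the two equations (\ref{solution}) and iterating, we obtain
\begin{equation}\label{ratio}
\frac{Y_k}{X_k}=\theta_k\,\frac{Y_{k^-}}{X_{k^-}}
=\prod_{l\le k,\ i_l=i}\theta_l\,.
\end{equation}
On the other hand, (\ref{defH}) and the first equation (\ref{solution}) give
\begin{equation}
\frac1{H_k(\XX)}=\eta_k\,\frac{X_{k^-}}{Y_{k^-}}
\prod_{j>i}\left(\frac{Y_{k(j)}}{X_{k(j)}}\right)^{-a_{ji}}.
\end{equation}
Substituting (\ref{ratio}) yields (\ref{HX}), and (\ref{DX}) follows from
(\ref{prodH}).
\end{proof}

The proof is unchanged if we set $z_i=q$ and $t_i=t$ for all $i$, and also if
moreover $t=0$ or $t=-1$, since the binomials in (\ref{defeta}) remain nonzero.
For $t=0$, the letters of $\XX$ with nonzero values form the alphabet
$\{\cdots<q^2<q<1\}\times I$. In particular, each $Q_k(X\times I)$ is a nonzero
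element of $\QSym$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quasi-symmetric functions and $d$-complete posets}\label{secposets}

\subsection{Posets as minors}

Let $P$ be a connected $d$-complete poset. We take for $I$ the set of nodes of
its top tree, regarded as a simply-laced Dynkin diagram and endowed with an
arbitrary total order. Let $c:P\to I$ be the canonical coloring, and let
$\lambda$ be the fundamental weight attached to the color of the greatest
element of $P$. Fix a linear extension $p_1,\ldots,p_N$ of $P$, with $p_1$
minimal, and set $i_k=c(p_k)$. The quantities indexed by $k$ in
Section~\ref{secminors} will now be indexed by the elements of $P$.

Instead of the definition of $d$-complete posets, we use the following
properties. They are due to Proctor \cite{Pr1,Pr2} and Stembridge \cite{Ste2},
and are collected in \cite[Section~2]{NO}.

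\begin{itemize}
\item[(D1)] Two elements with equal or adjacent colors are comparable. If $y$
covers $x$, their colors are adjacent.
\item[(D2)] The word $i_1\cdots i_N$ is reduced and $\lambda$-minuscule: for
all $x\in P$,
\begin{equation}
\Big\<\alpha_{c(x)}^\vee,\ \lambda-\sum_{y>x}\alpha_{c(y)}\Big\>=1\,.
\end{equation}
In particular, all the $n_x$ are equal to $1$.
\item[(D3)] The hook monomial of $x$ is $z^{\beta_x}$, and its hook length is
$h_x=|\beta_x|$.
\end{itemize}

Writing $\sim$ for adjacency, (\ref{telescope}) and (D1) show that the hooks
can be computed from the bottom up by
\begin{equation}\label{hookrec}
\beta_x=\alpha_{c(x)}+\sum_{y<x,\ c(y)\sim c(x)}\beta_y
-2\sum_{y<x,\ c(y)=c(x)}\beta_y\,.
\end{equation}

For a convex subset $S$ of $P$ and a colored alphabet $A$, let
\begin{equation}
K_S(A)=\sum_f\ \prod_{x\in S}f(x)\,,
\end{equation}
where $f:S\to A$ runs over the order-preserving and color-preserving maps.
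By (D1), such a map is injective, so that it determines a linear extension
$\pi$ of $S$. Hence
\begin{equation}\label{KF}
K_S(X\times I)=\sum_\pi F_{\Des(\pi)}(X)\,,\qquad
\Des(\pi)=\{k\,:\,c(\pi_k)>c(\pi_{k+1})\}\,.
\end{equation}
This is the usual generating function of the labeled poset in which a covering
relation $x\lessdot y$ is weak if $c(x)<c(y)$ and strict otherwise. It depends
only on the orientation that the order of $I$ induces on the top tree, and all
orientations occur. In the same way, $K_S(\XX)$ enumerates the enriched
partitions (\ref{enriched}) of $S$, where an element of color $i$ has weight
$z_i^k$ if its value is $k$, and $-t_iz_i^k$ if its value is $\bar k$.

For a filter $F$ with linear extension $x_1,\ldots,x_r$, let
\begin{equation}
v_F=f_{c(x_1)}\cdots f_{c(x_r)}\,v_\lambda\,.
\end{equation}
By (D1), this does not depend on the linear extension. The following
description of the action of the $e_i$ is familiar in the theory of minuscule
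elements (compare \cite{KR}).

\begin{lemma}\label{action}
We have $e_iv_F=v_{F\setminus x}$ if $F$ has a minimal element $x$ of color
$i$, and $e_iv_F=0$ otherwise. Moreover, $\bar w_Nv_\lambda=v_P$, and for every
filter $G$,
\begin{equation}\label{EvG}
E(A)\,v_G=\sum_{F\subseteq G}K_{G\setminus F}(A)\,v_F\,,
\end{equation}
the sum being over filters. In particular, $D_\lambda=K_P$.
\end{lemma}

\begin{proof}
If $x$ is minimal in a filter $F$, then by (D1) and (D2), $\alpha_{c(x)}^\vee$
acts by $1$ on $v_{F\setminus x}$ and by $-1$ on $v_F$. We prove the first
assertion by induction on $|F|$, the empty filter being clear.

Suppose that $F$ has a minimal element $x$ of color $i$. Then $F\setminus x$
has none, for it would cover $x$. Thus $e_iv_{F\setminus x}=0$, and
$e_iv_F=e_if_iv_{F\setminus x}=v_{F\setminus x}$. By (K1), we also have
$\bar s_iv_{F\setminus x}=v_F$, which will give $\bar w_Nv_\lambda=v_P$.

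Otherwise, choose a minimal element $y$ of $F$, of color $j\ne i$. Then
$e_iv_F=f_je_iv_{F\setminus y}$, which is zero unless $F\setminus y$ has a
minimal element $x$ of color $i$. In that case $x$ covers $y$, and
$e_iv_F=f_jv_{F'}$ with $F'=F\setminus\{x,y\}$. As $i\sim j$, the coroot
$\alpha_j^\vee$ acts by $0$ on the weight of $v_{F'}$. Hence $F'$ has no
minimal element of color $j$, so that $e_jv_{F'}=0$ by induction, and
$f_jv_{F'}=0$ by (K1).

It follows that $\exp(ae_i)v_F$ is $v_F+a\,v_{F\setminus x}$ in the first case
and $v_F$ in the second. Applying the letters of $A$ in increasing order, we
obtain (\ref{EvG}).
\end{proof}

\subsection{The skew hook length formula in $\QSym$}

For a filter $F$, let $\mathcal E(F)$ be the set of images of the
order-preserving and color-preserving maps $F\to P$. Such a map is injective,
and is determined by its image since each color class is a chain. The elements
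of $\mathcal E(F)$ are the \emph{excited diagrams} of $F$
\cite[Section~3]{NO}.

\begin{theorem}\label{thskew}
For every filter $F$ of $P$, and every colored alphabet on which no $Q_x$
vanishes,
\begin{equation}\label{eqskew}
K_{P\setminus F}=\sum_{D\in\mathcal E(F)}\ \prod_{x\in P\setminus D}\frac1{H_x}\,.
\end{equation}
In particular, this holds in the field of fractions of $\QSym$.
\end{theorem}

\begin{proof}
Distinct filters have distinct multisets of colors. By Lemma~\ref{action}, the
$v_F$ are therefore orthonormal for the form (K3). Pair both sides of
(\ref{gauss}) with $v_F$. By (\ref{EvG}), this gives
\begin{equation}
K_{P\setminus F}
=K_P\,\big\<\exp(H_Ne_{i_N})\cdots\exp(H_1e_{i_1})\,v_F\big\>
=K_P\cdot K_F({\mathbb H})\,,
\end{equation}
where ${\mathbb H}$ is the alphabet $p_1<\cdots<p_N$ in which $p_k$ has color
$i_k$ and value $H_k$. By (D1), a color-preserving map from $F$ preserves this
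total order if and only if it preserves the order of $P$. Hence
$K_F({\mathbb H})=\sum_{D\in\mathcal E(F)}\prod_{x\in D}H_x$. Finally,
$K_P=\prod_xH_x^{-1}$ by (\ref{prodH}).
\end{proof}

For example, take the diagram $(2,2)$ with weak rows and strict columns, and
let $F$ be its corner cell $(1,1)$. The $H_x$ are quotients of Schur functions,
namely $s_2s_{11}/(s_1s_{22})$ at the corner, $1/s_1$ at the opposite cell, and
$s_1/s_2$, $s_1/s_{11}$ at the two others. Formula (\ref{eqskew}) reads
$s_{22/1}=(s_2s_{11}+s_{22})/s_1$.

The homomorphism $\QSym\to\K[s]$ which sends every fundamental function of
degree $n$ to $s^n/n!$ transforms $\partial$ into $d/ds$. By (\ref{eqQ}) and
induction, it sends $Q_x$ to a nonzero monomial of degree $|d_x|$, hence $H_x$
to $h_x/s$. The image of (\ref{eqskew}) is then the formula of Naruse and Okada
\cite{NO} for the number of linear extensions of $P\setminus F$.

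\subsection{The hook-content formula}

Write $\eps(x,y)=\eps(c(x),c(y))$, as in the introduction. By (\ref{degree})
and (D1), the exponents of Theorem~\ref{thminor} become
\begin{equation}
\kappa_x=\sum_{y<x}\eps(x,y)\,\beta_y\,,\qquad
b_x=\sum_{y>x}\eps(x,y)\,.
\end{equation}

\begin{theorem}[The hook-content formula for $d$-complete posets]\label{thposet}
For every connected $d$-complete poset $P$ and every order on its colors,
\begin{equation}\label{eqposet}
K_P(\XX)=\prod_{x\in P}
\frac{(1-t_{c(x)}z^{\kappa_x})^{1-b_x}\,
(z^{\beta_x}-t_{c(x)}z^{\kappa_x})^{b_x}}{1-z^{\beta_x}}\,.
\end{equation}
More generally, for every filter $F$, with $\eta_x$ and $\theta_x$ as in
{\rm(\ref{defeta})},
\begin{equation}\label{eqposetskew}
K_{P\setminus F}(\XX)=\sum_{D\in\mathcal E(F)}\ \prod_{x\in P\setminus D}
\Big(\eta_x\prod_{y<x}\theta_y^{\,\eps(y,x)}\Big)\,.
\end{equation}
\end{theorem}

\begin{proof}
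Since $K_P=D_\lambda$ and $n_x=1$, the first formula is (\ref{DX}). The second
is obtained by substituting (\ref{HX}) into (\ref{eqskew}).
\end{proof}

Setting $z_i=q$ and $t_i=t$ gives (\ref{main}). The integers $b_x$ are not
always $0$ or $1$, but the negative powers which then occur must cancel.

\begin{corollary}[Contents]\label{contents}
There are elements $\gamma_x$ $(x\in P)$ of the root lattice such that
\begin{equation}
K_P(\XX)=\prod_{x\in P}z^{b_x\beta_x}\,
\frac{1-t_{c(x)}z^{\gamma_x}}{1-z^{\beta_x}}\,.
\end{equation}
For each color $i$, the multiset of the $\gamma_x$ with $c(x)=i$ is obtained by
counting $\kappa_x$ with multiplicity $1-b_x$ and $\kappa_x-\beta_x$ with
multiplicity $b_x$, for all $x$ of color $i$.
\end{corollary}

\begin{proof}
Factor $z^{\beta_x}$ out of the second binomial of (\ref{eqposet}). Over the
field of fractions of $\K[[z]]$, the series $K_P(\XX)$ is a polynomial in the
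$t_i$, and the $1-t_iz^\gamma$ are pairwise nonassociate irreducible
polynomials. So each of them has a nonnegative total exponent. For a fixed $i$,
these exponents add up to the number of elements of color $i$.
\end{proof}

For instance, suppose that the color $i$ has no smaller neighbor, and let
$x_1<\cdots<x_r$ be its elements. Then $b_{x_a}=a-r$, $\kappa_{x_1}=0$ and
$\kappa_{x_{a+1}}=\kappa_{x_a}-\beta_{x_a}$. The product telescopes, and all
$r$ contents are $0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some special cases of the hook-content formula}

In this section, $z_i=q$ and $t_i=t$, and we use the notation (\ref{kb}).

\subsection{Trees}

A rooted tree is its own top tree, so that every labeling is allowed. Here
$k_x$ is the total size of the subtrees attached to $x$ by a weak edge, and
$b_x$ is $1$ if the edge above $x$ is strict and $0$ otherwise. For a binary
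tree labeled in infix order, the factor of $x$ is thus
\begin{equation}
\frac{q^{h_x}-tq^{k_x}}{1-q^{h_x}}\quad\text{if $x$ is a right child,}\qquad
\frac{1-tq^{k_x}}{1-q^{h_x}}\quad\text{otherwise,}
\end{equation}
where $k_x$ is the size of the left subtree. This is the formula of \cite{NT},
and at $t=0$ that of \cite{BW}. For a chain of $n$ elements with descent set
$S$, we get
\begin{equation}\label{chain}
F_S(\XX)=\frac1{(q)_n}\prod_{k=1}^n
\big(q^{k\,[k\in S]}-t\,q^{(k-1)[k-1\notin S]}\big)\,,
\end{equation}
where a bracket is $1$ or $0$ according as its condition holds or not. This
agrees with \cite{KLT,NT}, so that our specialization is the same as theirs.
By (\ref{KF}), the left-hand side of (\ref{main}) is the sum of the products
(\ref{chain}) over the linear extensions of $P$.

\subsection{Ordinary and shifted diagrams}

In a diagram, the cell $(1,1)$ is the greatest element. The colors are the
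diagonals, except that the main diagonal of a shifted diagram alternates
between two colors $0$ and $0'$. Let $S(i,j)=\sum_{a\ge0}h_{(i+a,j+a)}$, cells
outside the diagram contributing $0$. Away from the main diagonal of a shifted
diagram, (\ref{hookrec}) reads
\begin{equation}\label{diag}
h_{(i,j)}=1+S(i+1,j)+S(i,j+1)-2S(i+1,j+1)\,.
\end{equation}
Applying this at $(i,j+1)$, and using induction from the end of the row, we
obtain under the same restriction
\begin{equation}\label{arm}
S(i,j+1)-S(i+1,j+1)=\arm(i,j)\,,
\end{equation}
the number of cells to the right of $(i,j)$.

For an ordinary diagram $\mu$, order the colors by increasing $i-j$, so that
$K_P$ is the Schur function $s_\mu$. Then $k_x=\arm(x)$ by (\ref{arm}), and
$b_x$ is $0$ for $i\le j$ and $1$ for $i>j$. The content of $x$ is $\arm(x)$ in
the first case and $-\leg(x)-1$ in the second. These numbers are a
rearrangement of the $j-i$, and we recover the formula of \cite{Sta}. At $t=0$,
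the factor of $x$ in (\ref{eqposetskew}) is $q^{\leg(x)}/(1-q^{h_x})$, by the
transpose of (\ref{arm}). This is the $q$-analog of Naruse's formula due to
Morales, Pak and Panova \cite{MPP}.

For a shifted diagram, choose the order $0<0'<1<2<\cdots$ on the colors $j-i$.

\begin{corollary}[Shifted diagrams]
If $P$ is the shifted diagram of a strict partition $\mu$, and
$n(\mu)=\sum_i(i-1)\mu_i$, then
\begin{equation}
K_P(\XX)=q^{n(\mu)}\prod_{(i,j)\in P}\frac{q^{j-i}-t}{1-q^{h_{(i,j)}}}\,.
\end{equation}
\end{corollary}

\begin{proof}
The colors $0$ and $0'$ have no smaller neighbor, so their contents are $0$.
For $x=(i,j)$ with $j>i$, we have $b_x=1$ and $k_x=S(i+1,j)-S(i+1,j+1)$. By
(\ref{diag}) and (\ref{arm}), the content $k_x-h_x$ is $-\arm(x)-1$. Row $i$
thus has the contents $0,-1,\ldots,1-\mu_i$. The power of $q$ is fixed by
setting $t=0$, where the smallest partition is $f(i,j)=j-1$.
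\end{proof}

For $t=-1$, the enriched partitions are marked shifted tableaux, and this is
the known value of Schur's $Q$-function at $1,q,q^2,\ldots$ (see \cite{Ro,WW}).

\subsection{Two other examples}

Take the shifted diagram $(3,2,1)$ with the different order $0<1<0'<2$. From
the bottom to the top, the data are
\begin{equation}
\begin{array}{c|rrrrrr}
c(x)&0&1&2&0'&1&0\\ \hline
h_x&1&2&3&3&4&5\\
k_x&0&1&2&2&-1&-1\\
b_x&-1&0&1&1&1&0
\end{array}
\end{equation}
The factor $(q-t)^{-1}$ of the first column cancels against the last column,
and
\begin{equation}
K_P(\XX)=\frac{q^2(1-t)^2(1-qt)(q-t)^2(q^5-t)}{(q)_5\,(1-q^3)}\,.
\end{equation}
This can be checked directly from (\ref{chain}), the two linear extensions
having descent sets $\{3,4,5\}$ and $\{4,5\}$. Note that the minor $Q_5$ has
degree $6$, although $p_5$ generates an order ideal with only five elements.

Now take the minuscule poset of type $E_6$, which has $16$ elements. Its top
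tree is a chain $a,b,c,d,e$, read downwards, with a sixth node $f$ below $c$.
For the order $e<d<f<c<b<a$, the theorem gives
\begin{equation}
K_P(\XX)=
\frac{q^{13}(1-t)^5(1-qt)^2(q-t)^3(q^2-t)^2(q^3-t)
\prod_{k=13}^{15}(1-q^kt)}
{(q)_{11}\prod_{k=4}^{8}(1-q^k)}\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}

The Peterson-Proctor theorem is usually stated with all edges weak. This
labeling does not come from an order on the colors unless $P$ is a tree, and it
has in general no hook-content formula. For the diagram $(2,2)$ with weak
edges, (\ref{chain}) gives
\begin{equation}
\frac{(1-t)(1-q^3t)\,\big((1+q^2)(1+qt^2)-2q(1+q)\,t\big)}{(q)_4}\,,
\end{equation}
and the last factor does not split into binomials $1-tq^g$. The orientation of
the top tree, which at $t=0$ only contributes a monomial, is thus essential as
soon as $t\ne0$. We have not determined whether other labelings can also
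factor. It would be desirable, too, to read the contents of
Corollary~\ref{contents} directly on the poset, without cancellations.

The parameter $t$ used here is not that of Okada's $(q,t)$-deformation
\cite{Ok}, which weights $P$-partitions by Pieri coefficients of Macdonald
polynomials and leads to infinite products. Ours comes from a character of
$\QSym$. By Theorem~\ref{thskew}, any other character for which the equation
(\ref{eqdiff}) can be solved in closed form, with nonzero minors, will give a
hook formula for all $d$-complete posets and all their skew shapes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
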